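\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\title[Intersection graphs of boxes by double counting]{The Tur\'an-type bound for intersection graphs of boxes by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tomon and Zakharov proved that a $K_{t,t}$-free intersection graph of $n$ axis-parallel boxes in $\mathbb{R}^d$ has $O_d(tn(\log n)^{2d+3})$ edges. We derive their theorem, with the explicit bound $2tn(1+\ln(2n))^{2d}$, from a single double count. The proof is self-contained and uses no induction, divide and conquer or dyadic decomposition. The logarithms come from the harmonic series.
\end{abstract}

\maketitle

\section{Introduction}

Forbidding $K_{t,t}$ in an $n$-vertex graph limits the number of edges to $O_t(n^{2-1/t})$, by the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}. Geometry often forces far fewer edges. For instance, Fox and Pach \cite{FP08} obtained the bound $O_t(n)$ for intersection graphs of convex sets in the plane. For axis-parallel boxes in $\mathbb{R}^d$, Tomon and Zakharov \cite{TZ21} obtained the bound $ctn(\log n)^{2d+3}$, with $c$ depending on $d$ alone. The purpose of this note is to give a simpler proof of their theorem, in the following form.

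\begin{theorem}\label{thm:main}
For all positive integers $d,t,n$, every $K_{t,t}$-free intersection graph $G$ of $n$ axis-parallel boxes in $\mathbb{R}^d$ satisfies
\[
e(G)\leq 2tn\,(1+\ln(2n))^{2d}.
\]
\end{theorem}

For $n\geq 2$ we have $1+\ln(2n)\leq 3\log_2 n$ and $\log_2 n\geq 1$, while for $n=1$ there are no edges. So Theorem~\ref{thm:main} contains \cite[Theorem 1]{TZ21}, with $c=2\cdot 9^d$ for logarithms in base $2$. A linear bound is impossible when $d\geq 3$: as explained in \cite{TZ21}, a construction of Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT21} yields $K_{2,2}$-free examples with $\Omega(n\log n/\log\log n)$ edges.

Several proofs of such bounds are known. The one in \cite{TZ21} passes to a poset of bounded dimension through a theorem of Adiga, Bhowmick and Chandran \cite{ABC11}, and then combines induction on the dimension with repeated halving of the point set. The independent proof in \cite{BCSTT21}, which already gives the exponent $2d$, solves a similar recurrence. The shortest route we know of is to cover the edges by complete bipartite graphs of small total order, and to note that each of these has at most $t$ times as many edges as vertices. See Do \cite{Do19}, Chan and Har-Peled \cite{CH23}, and Cardinal and Yuditsky \cite{CY25}. There the work lies in building the cover, which for boxes is done by the halving recursion or, equivalently, by range trees and dyadic intervals. Longer arguments give better bounds than Theorem~\ref{thm:main}: the estimate $O_d(tn(\log n/\log\log n)^{d-1})$ was proved for points and boxes in \cite{CH23}, and for two families of boxes by Chan, Keller and Smorodinsky \cite{CKS25}.

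Our proof starts from two known observations. The first is that intersection of boxes in $\mathbb{R}^d$ can be written as a coordinatewise inequality $x\preceq y$ in $\mathbb{R}^{2d}$; see Edelsbrunner and Overmars \cite{EO82}. The second, taken from \cite{TZ21}, is that the points below any $z$ are completely joined to the points above $z$. We then let each pair $x\preceq y$ spread one unit of weight evenly over \emph{all} grid points between $x$ and $y$, and add up the weight point by point. This step, which we have not seen used for this problem, replaces the whole recursion. It can be viewed as a weighted form of the covering argument in which no cover has to be chosen. Unweighted counts of grid points in spanned rectangles appear in work on selection lemmas, such as \cite{ARG14}.

\section{Dominance order and harmonic sums}

For vectors $x$ and $y$, write $x\preceq y$ if $x_i\leq y_i$ for every $i$. Let $G$ be as in Theorem~\ref{thm:main}, and let $a^v$ and $b^v$ be the lowest and highest corners of the box of the vertex $v$.\footnote{We take the boxes to be closed, bounded and nonempty, but possibly degenerate. Open, half-open or unbounded boxes reduce to this case: mark a point in each box and in each nonempty intersection of two boxes, and shrink every box to the smallest closed box containing its marked points.} The boxes of $u$ and $v$ meet exactly when $a^u\preceq b^v$ and $a^v\preceq b^u$, that is, when $x^u\preceq y^v$, where
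\[
x^u=(a^u,-b^u)\qquad\text{and}\qquad y^v=(b^v,-a^v).
\]
Only the order of the at most $2n$ endpoints on each axis matters, so we may assume that they belong to $\{1,\dots,2n\}$. Then all the points $x^u$ and $y^v$ lie in the grid
\[
Q=\{1,\dots,2n\}^d\times\{-2n,\dots,-1\}^d .
\]
For $x\preceq y$ in $Q$, let $N(x,y)=\prod_{i=1}^{2d}(y_i-x_i+1)$ be the number of points $z\in Q$ with $x\preceq z\preceq y$. For $z\in Q$, put
\[
X_z=\{u\in V(G): x^u\preceq z\}\qquad\text{and}\qquad Y_z=\{v\in V(G): z\preceq y^v\}.
\]

\begin{claim}\label{small}
For every $z\in Q$, at least one of $X_z$ and $Y_z$ has fewer than $2t$ elements.
\end{claim}

\begin{proof}
Otherwise, pick $t$ vertices from $X_z$ and $t$ other vertices from $Y_z$. They span a copy of $K_{t,t}$, because $x^u\preceq z\preceq y^v$ for all $u\in X_z$ and $v\in Y_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let each ordered pair $(u,v)$ with $x^u\preceq y^v$ give weight $1/N(x^u,y^v)$ to every $z\in Q$ with $x^u\preceq z\preceq y^v$. Each pair gives away one unit, so the total weight is at least $2e(G)$. The weight received by $z$ is
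\begin{equation}\label{load}
\sum_{u\in X_z}\sum_{v\in Y_z}\frac{1}{N(x^u,y^v)}
\ \leq\ 2t\sum_{u\in X_z}\frac{1}{N(x^u,z)}+2t\sum_{v\in Y_z}\frac{1}{N(z,y^v)}.
\end{equation}
Indeed, if $|Y_z|<2t$, then the first term on the right is already an upper bound, as $N(x^u,y^v)\geq N(x^u,z)$. If not, then $|X_z|<2t$ by Claim~\ref{small}, and the second term is an upper bound, as $N(x^u,y^v)\geq N(z,y^v)$.

Now sum \eqref{load} over $z\in Q$. For a fixed vertex $u$, substituting $k_i=z_i-x^u_i+1$ gives
\[
\sum_{z\in Q:\ x^u\preceq z}\frac{1}{N(x^u,z)}
\leq\sum_{k_1,\dots,k_{2d}=1}^{2n}\frac{1}{k_1\cdots k_{2d}}
=\Bigl(1+\frac12+\dots+\frac1{2n}\Bigr)^{2d}
\leq(1+\ln(2n))^{2d}.
\]
For a fixed vertex $v$, the sum of $1/N(z,y^v)$ over the points $z\preceq y^v$ of $Q$ obeys the same bound, with $k_i=y^v_i-z_i+1$. There are $n$ choices for each of $u$ and $v$, so $2e(G)\leq 4tn(1+\ln(2n))^{2d}$.
\end{proof}

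\end{document}
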